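\documentclass[11pt,reqno]{article}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{noitemsep}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Maps}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\LSym}{LSym}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Br}{Bar}
\DeclareMathOperator{\Cone}{Cone}
\newcommand{\Specd}{\operatorname{Spec}^{\mathrm d}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\DAlg}{\mathrm{DAlg}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathscr O}

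\title{\large\textbf{DUALITY BETWEEN COHOMOLOGY THEORIES AND RING STACKS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Mondal recovered the ring stack $\Ga^{\dR}$ as the right adjoint of de Rham cohomology. We show that this is one instance of a duality. Over any coefficient ring without $2$-torsion, every $E_\infty$-valued cohomology theory with a K\"unneth formula, for which the affine line has Tor-amplitude in $[0,1]$, is the cohomology of a unique affine ring stack, namely its right adjoint. Over a field of characteristic $p$, we find the exact range in which this extends to higher stacks. We also describe the right adjoint of de Rham cohomology on all $E_\infty$-algebras, over any ring.
\end{abstract}

\section{INTRODUCTION}

Let $k$ be a perfect field of characteristic $p>0$. Drinfeld \cite{Dri18} expressed de Rham cohomology over $k$ as the coherent cohomology of stacks built from one ring stack, $\Ga^{\dR}=\Cone(\Ga^\sharp\to\Ga)$. Answering a question of Illusie, Mondal \cite{Mon22} proved that this ring stack is determined by de Rham cohomology. He regards the latter as a functor $\dR$ from animated rings to $E_\infty$-algebras, and shows by Tannaka duality that its right adjoint restricts to $\Ga^{\dR}$ on ordinary $k$-algebras.

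Related results are now known for other theories. The relative prismatization of an affine formal scheme is corepresented by prismatic cohomology, by Bhatt--Lurie \cite[Theorem 7.17]{BL22} (see also \cite{Hol23,MM}). Sahai \cite{Sah25} proved the analogue for the Nygaard filtered prismatization in characteristic $p$, and Lahoti--Manam \cite{LM25} showed that syntomifications of rings are relatively affine. These results start from a given stack, and they treat cohomology as a \emph{derived ring}. This is more structure than an $E_\infty$-algebra, and once it is given, the passage to a ring stack is formal \cite[Remark 1.8]{Sah25}.

Two questions remain: \emph{which ring stacks can be recovered from their $E_\infty$-cohomology, and which $E_\infty$-cohomology theories come from a ring stack at all?} We show that over any ring, one bound on the cohomology of the affine line guarantees recovery. The same bound guarantees existence, up to a genuine obstruction at the prime $2$. Over a field of characteristic $p$ we remove the bound: recovery holds for affine $n$-stacks exactly when $n\le 2p-3$, and existence exactly when $n\le 2p-4$.

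\emph{The main result is Theorem \ref{main}.} In Section \ref{secdR} we return to de Rham cohomology and extend Mondal's theorem to all base rings and all $E_\infty$-test algebras. We also show that $\dR^\vee$ agrees with the derived de Rham stack on $n$-truncated rings exactly when $n\le 2p-4$, and we treat the prismatic ring stacks. We do not use Tannaka duality. The tools are:
\begin{enumerate}
\item Affine stacks, and the method of killing cohomology classes by coconnectively flat maps, due to To\"en, Lurie and Mathew--Mondal \cite{Toe06,DAG8,MM}.
\item Minimal cell structures on graded $E_\infty$-algebras, as in \cite{GKRW}.
\item The low-degree homology of symmetric groups. Its role in comparing \emph{connective} derived rings with $E_\infty$-rings is well known; cf.\ \cite[Chapter 25]{SAG}.
\end{enumerate}
The special behaviour of the prime $2$ parallels that of finite symmetric tensor categories with the Chevalley property \cite{EG1,EG2}. One of our counterexamples adapts an $R$-matrix of Venkatesh \cite{Ven15}.

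\subsection{Warning}
The existence half of Theorem \ref{main}(1) is proved when $\Lambda$ has no $2$-torsion, and disproved when $\Lambda$ has nonzero nilpotent $2$-torsion. We do not settle it for the remaining rings, such as $\mathbb F_2$. The recovery half holds for every $\Lambda$.

\subsection{Notations and categorical prerequisites}\label{not}
\begin{enumerate}
\item $K$ and $\Lambda$ are commutative rings. We let $p$ be the smallest prime that is not invertible in $\Lambda$, and $p=\infty$ if there is none. Tensor products are derived, and over $\Lambda$ unless indicated.

\item We write $\pi_i=H^{-i}$. A complex is \emph{coconnective} if it lies in $D^{\ge0}$, and \emph{$m$-connective} if it lies in $D^{\le -m}$. It has \emph{Tor-amplitude in $[0,d]$} if its tensor product with every discrete module lies in $D^{[0,d]}$. We allow $[0,\infty)$.

\item $\CAlg_\Lambda$ and $\DAlg_\Lambda$ are the $\infty$-categories of $E_\infty$-algebras and of derived rings over $\Lambda$, with free functors $\Sym$ and $\LSym$. The forgetful functor $\DAlg_\Lambda\to\CAlg_\Lambda$ is conservative and preserves limits and colimits \cite[\S4.2]{Rak20}. Unlabelled mapping spaces of algebras are taken in $\CAlg_\Lambda$.

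\item A \emph{stack} is a functor from ordinary $\Lambda$-algebras to spaces. A \emph{ring stack} is such a functor with values in the $\infty$-category $\mathrm{ARings}_K$ of animated $K$-algebras. We write $\Spec A$ for the stack $\Map(A,-)$, and $\Specd A$ for $\Map_{\DAlg}(A,-)$ when $A$ is a derived ring. The limit $R\Gamma(X,\cO)=\lim_{\Spec C\to X}C$ is always a derived ring.

\item A stack, or ring stack, is \emph{affine} if it is $\Specd A$ for a coconnective derived ring $A$. To\"en's theorem says that then $A\simeq R\Gamma(\Specd A,\cO)$; see \cite[Corollary 2.2.3]{Toe06}, and \cite[\S2.1]{MR23} or \cite{MM} for this language.

\item For an augmented $E_\infty$-algebra $R$, put $\Br R=\Lambda\otimes_R\Lambda$ and $Q(R)=L_{R/\Lambda}\otimes_R\Lambda$, where $L$ is the $E_\infty$-cotangent complex. The functor $Q$ is left adjoint to trivial square-zero extension, so $Q(\Br R)=Q(R)[1]$. If $\overline R$ is the augmentation ideal, then $\Br R$ has an increasing \emph{bar filtration} with graded pieces $(\overline R[1])^{\otimes s}$, $s\geq 0$. If a map of connective $E_\infty$-rings has $m$-connective cofibre, then its relative cotangent complex is $m$-connective \cite[Corollary 7.4.3.2]{HA}.

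\item For a prime $\ell$ and any $w$, the $\ell$-primary part of $H_i(\Sigma_w;\mathbb Z)$ vanishes for $0<i<2\ell-3$. Moreover $H_{2\ell-3}(\Sigma_\ell;\mathbb F_\ell)\ne0$ \cite{Nak60}.
\end{enumerate}

\section{Recovering ring stacks from cohomology theories}

A \emph{cohomology theory} is a colimit preserving functor $E\colon\mathrm{ARings}_K\to\CAlg_\Lambda$. By \cite[Proposition 5.5.8.15]{HTT}, this is the same as a functor on finitely generated polynomial $K$-algebras $P$ that preserves finite coproducts, that is, satisfies the K\"unneth formula. Following \cite{Mon22}, let $E^\vee$ be the right adjoint of $E$, and let $E^\vee_\circ$ be its restriction to ordinary $\Lambda$-algebras. This is a ring stack, with underlying stack $\Spec E(K[x])$.

Conversely, a ring stack $\cR$ gives stacks $P^{\cR}=\Map_K(P,\cR(-))$, with $K[x_1,\dots,x_m]^{\cR}=\cR^m$. Put $E_{\cR}(P)=R\Gamma(P^{\cR},\cO)$. Then
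\begin{equation}\label{adj}
\Map(\cR,E^\vee_\circ)\simeq\Map(E,E_{\cR}),
\end{equation}
since both sides classify maps $P^{\cR}\to\Spec E(P)$ natural in $P$. We say that $\cR$ is \emph{recovered from its cohomology} if $E_{\cR}$ is a cohomology theory and the unit $\cR\to(E_{\cR})^\vee_\circ$ is an isomorphism. By \eqref{adj}, the contravariant functor $\cR\mapsto E_{\cR}$ is fully faithful on such ring stacks.

\begin{theorem}\label{main}
Let $K$ be any commutative ring.
\begin{enumerate}
\item Let $\Lambda$ be any commutative ring. Every affine ring stack $\cR$ such that $R\Gamma(\cR,\cO)$ has Tor-amplitude in $[0,1]$ is recovered from its cohomology.

If $\Lambda$ has no $2$-torsion, then $\cR\mapsto E_{\cR}$ and $E\mapsto E^\vee_\circ$ are inverse anti-equivalences between these ring stacks and the cohomology theories such that $E(K[x])$ has Tor-amplitude in $[0,1]$.

\item Let $\Lambda$ be a field of characteristic $p>0$. If $0\le n\le2p-3$, every $n$-truncated affine ring stack is recovered from its cohomology.

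If $0\le n\le2p-4$, the same functors are inverse anti-equivalences between $n$-truncated affine ring stacks and the cohomology theories such that $E(K[x])$ is coconnective and $E(\LSym_K(K[n]))$ is connective.

\item Take $K=\Lambda$. For every field of characteristic $p>0$, the first assertion of \textup{(2)} fails for $n=2p-2$ and the second fails for $n=2p-3$. The second assertion of \textup{(1)} fails whenever $\Lambda$ contains $\epsilon\ne0$ with $2\epsilon=\epsilon^2=0$.
\end{enumerate}
\end{theorem}

Part (2) includes ring stacks of infinite cohomological dimension, such as $\Ga\oplus\Ga[1]$, to which the compact generation argument of \cite{Mon22} does not apply. We deduce (1) and (2) from a statement about a single algebra.

\begin{definition}
Let $n\ge0$. An algebra $A\in\CAlg_\Lambda$ is \emph{$n$-cellular} if $\Map(A,C)\to\Map(A,C')$ is an equivalence for every map $C\to C'$ whose cofibre lies in $D^{>n}$.
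\end{definition}

Such algebras are closed under colimits, and an $n$-cellular algebra is $(n+1)$-cellular.

\begin{theorem}\label{rigid}
Let $n\le2p-3$, and let $A$ be a coconnective $n$-cellular algebra.
\begin{enumerate}
\item If $A$ is a derived ring, then $\Specd A\to\Spec A$ is an isomorphism.
\item If $n\le2p-4$, or if $H^0(A)$ has no $p$-torsion, then $A\simeq R\Gamma(\Spec A,\cO)$. In particular, $A$ underlies a derived ring.
\end{enumerate}
\end{theorem}

By (1) and To\"en's theorem, $\Map_{\DAlg}(A,A')\simeq\Map(A,A')$ for every coconnective derived ring $A'$. So the derived ring structure in (2) is unique.

To state the criteria for cellularity, call \emph{Hopf algebra} a finite coproduct preserving functor from finite free abelian groups to $\CAlg_\Lambda$. We denote it by its value on $\mathbb Z$. The basic example is $A=E(K[x])$, for which $\Br^nA=E(\LSym_K(K[n]))$.

\begin{lemma}\label{amp}
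If $H^i(A)=0$ for $i>1$, then $A$ is $1$-cellular.
\end{lemma}

\begin{lemma}\label{hopf}
Let $A$ be a coconnective Hopf algebra over a field. Then $A$ is $n$-cellular if and only if $\Br^nA$ is connective. If $A=R\Gamma(\cR,\cO)$ for an affine ring stack $\cR$, these conditions hold if and only if $\cR$ is $n$-truncated.
\end{lemma}

These three results are proved in the next section. Granting them, we obtain the following general form of the duality.

\begin{proposition}\label{general}
Let $n\le2p-3$, and let $A$ be $n$-cellular with Tor-amplitude in $[0,\infty)$.
\begin{enumerate}
\item An affine ring stack $\cR$ with $R\Gamma(\cR,\cO)=A$ is recovered from its cohomology.
\item Suppose that $n\le2p-4$ or that $\Lambda$ has no $p$-torsion. If $E$ is a cohomology theory with $E(K[x])=A$, then $\cR=E^\vee_\circ$ is affine and $E\simeq E_{\cR}$.
\end{enumerate}
\end{proposition}

\begin{proof}
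Each $A^{\otimes m}$ is $n$-cellular with Tor-amplitude in $[0,\infty)$, hence coconnective.

(1) We have $\cR^m=\Specd A^{\otimes m}$, so $R\Gamma(\cR^m,\cO)=A^{\otimes m}$ by To\"en's theorem. Thus $E_{\cR}$ is a cohomology theory. On underlying stacks the unit is $\Specd A\to\Spec A$, which is an isomorphism by Theorem \ref{rigid}(1).

(2) If $\Lambda$ has no $p$-torsion, then $A^{\otimes m}\otimes\Lambda/p$ is coconnective, so $H^0(A^{\otimes m})$ has no $p$-torsion. In either case Theorem \ref{rigid}(2) gives $E(P)\simeq R\Gamma(\Spec E(P),\cO)=E_{\cR}(P)$. In particular $A$ is a derived ring, and $\cR=\Spec A$ is affine by Theorem \ref{rigid}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For (1), use Lemma \ref{amp} and Proposition \ref{general} with $n=1$. Here $1\le2p-3$ always holds, and $1\le2p-4$ holds unless $p=2$. For (2), use Lemma \ref{hopf} and Proposition \ref{general}. Part (3) is proved in Section \ref{secsharp}.
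\end{proof}

\section{Rigidity of cellular algebras}

\begin{lemma}\label{formal}
\begin{enumerate}
\item An algebra is $0$-cellular if and only if it is connective.
\item If $A$ is $n$-cellular, $n\ge1$, and $B,B'$ are $A$-algebras that are $(n-1)$-cellular, then $B\otimes_AB'$ is $(n-1)$-cellular.
\item If $A$ is $n$-cellular and $N\to A$ is a map from a $(-n-1)$-connective complex, then $A\otimes_{\Sym N}\Lambda$ is $n$-cellular.
\item Every $A$ receives a map from an $n$-cellular algebra $\widetilde A$ with cofibre in $D^{>n}$. The construction $A\mapsto\widetilde A$ is right adjoint to the inclusion of $n$-cellular algebras.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A map with cofibre in $D^{>0}$ is an isomorphism on connective covers, so connective algebras are $0$-cellular. Conversely, a $0$-cellular algebra is a retract of its connective cover.

(2) Let $C\to C'$ have cofibre in $D^{>n-1}$. The cofibre of the diagonal $C\to C\times_{C'}C$ is the fibre of $C\to C'$, which lies in $D^{>n}$. Hence $\Map(A,C)\to\Map(A,C')$ is a monomorphism. The fibre product $\Map(B,C)\times_{\Map(A,C)}\Map(B',C)$ is therefore unchanged if $C$ is replaced by $C'$.

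(3) The space $\Map(A\otimes_{\Sym N}\Lambda,C)$ is the fibre over $0$ of $\Map(A,C)\to\Map_{D(\Lambda)}(N,C)$. If $C\to C'$ has cofibre in $D^{>n}$, then its fibre lies in $D^{>n+1}$. So $\Map_{D(\Lambda)}(N,C)\to\Map_{D(\Lambda)}(N,C')$ is a monomorphism, and the claim follows.

(4) Apply the small object argument to $\Lambda\to A$ and the maps $\Sym(\Lambda[i])\to\Lambda$ for $i\ge-n-1$. The right lifting property against these maps says that the cofibre lies in $D^{>n}$, and $\widetilde A$ is $n$-cellular by (3). The adjunction follows from the definition.
\end{proof}

\begin{lemma}\label{cells}
Let $R=\bigoplus_{w\ge0}R_w$ be a graded $E_\infty$-algebra with $R_0=\Lambda$.
\begin{enumerate}
\item $R$ is the colimit of graded algebras $R^{(0)}=\Lambda$ and $R^{(w)}=R^{(w-1)}\otimes_{\Sym N_w}\Lambda$, where
\[N_w=\mathrm{fib}\big(R^{(w-1)}_w\to R_w\big)\simeq Q(R)_w[-1]\]
is placed in weight $w$.
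\item If $Q(R)$ is $(-n)$-connective, then $R$ is $n$-cellular.
\item An $\mathbb N$-graded $R$-module $M$ has an exhaustive increasing filtration with graded pieces $R\otimes(\Lambda\otimes_RM)_w$, $w\geq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $R^{(w-1)}\to R$ is an isomorphism in weights $<w$. Passing to $R^{(w)}$ changes nothing in these weights, and in weight $w$ it takes the cofibre of $N_w\to R^{(w-1)}_w$. So $R^{(w)}\to R$ is an isomorphism in weights $\le w$. Since $Q$ preserves colimits and $Q(\Sym N_w)=N_w$, we get $Q(R)_w=N_w[1]$. This proves (1), and (2) follows from Lemma \ref{formal}(3).

For (3), start with $F_{-1}=0$, and suppose that $M/F_{w-1}$ lives in weights $\ge w$. Let $T_w$ be its weight $w$ part, and let $F_w$ be the pullback to $M$ of $R\otimes T_w\to M/F_{w-1}$. Then $M/F_w$ lives in weights $>w$. Applying $\Lambda\otimes_R-$ to the filtration identifies $T_w$.
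\end{proof}

\begin{proof}[Proof of Lemma \ref{amp}]
Consider the graded $\Lambda[t]$-algebra $R=\Lambda\times_AA[t]=\Lambda\oplus\bigoplus_{w\ge1}At^w$. Its augmentation ideal is $(-1)$-connective, so $\Br R$ is connective by the bar filtration. Thus $Q(R)=Q(\Br R)[-1]$ is $(-1)$-connective, and $R$ is $1$-cellular by Lemma \ref{cells}(2). The algebra $R\otimes_{\Lambda[t]}\Lambda[t]/(t-1)$ is the colimit of $\Lambda\to A\xrightarrow{\mathrm{id}}A\xrightarrow{\mathrm{id}}\cdots$, so it is $A$. Thus $A$ is a pushout of $1$-cellular algebras.
\end{proof}

Put $S_j=\LSym(\Lambda[-j])$, graded by symmetric degree. Then $S_0=\Lambda[x]$ and $\Br S_j=S_{j-1}$.

\begin{lemma}\label{EM}
The algebra $S_j$ is $j$-cellular. If $j\le2p-3$ and $B$ is coconnective, then
\[\Map(S_j,B)\longrightarrow\Map_{D(\Lambda)}(\Lambda[-j],B)\]
is a monomorphism. It is an equivalence if $j\le2p-4$, or if $H^0(B)$ has no $p$-torsion, or if $B$ underlies a derived ring.
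\end{lemma}

\begin{proof}
We have $Q(S_j)=Q(\Lambda[x])[-j]$ as graded complexes, so the first claim follows from Lemma \ref{cells}(2).

In weight $w$, the map $\Sym(\Lambda)\to\Lambda[x]$ is $C_*(\Sigma_w;\Lambda)\to\Lambda$. Its cofibre is $(2p-2)$-connective by \ref{not}(7). As $Q(\Sym\Lambda)=\Lambda$ sits in weight $1$, it follows from \ref{not}(6) that $Q(\Lambda[x])_w$ is $(2p-2)$-connective for $w\ge2$. The same statement over $\Lambda[1/p]$ shows that $\pi_{2p-2}Q(\Lambda[x])_w$ is $p$-power torsion.

Apply Lemma \ref{cells}(1) to $R=S_j$. Then $R^{(1)}=\Sym(\Lambda[-j])$. For $w\ge2$, the complex $N_w$ is $(2p-3-j)$-connective, hence connective, and $\pi_0N_w$ is $p$-power torsion. So $\Map_{D(\Lambda)}(N_w,B)$ is the set $\mathrm{Hom}(\pi_0N_w,H^0B)$. It follows that the space of extensions of a map $R^{(w-1)}\to B$ to $R^{(w)}$ is empty or contractible. It is nonempty when this Hom group vanishes, which covers the first two cases. In the third case, the universal property of $\LSym$ gives a section of the monomorphism.
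\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
We use induction on $n$. If $n=0$, then $A$ is discrete and both claims are clear. Let $n\ge1$.

\emph{Step 1: covers.} Let $\mathcal F_A$ be the smallest class of $A$-modules that contains $0$ and all $A[-i]$, $i\ge0$, and is closed under extensions and filtered colimits. It is closed under $\otimes_A$, and its members are coconnective. If $H^0(A)$ has no $p$-torsion, then the cofibre of $p$ on $A$ is coconnective. The same then holds for every member of $\mathcal F_A$.

Call $A\to A'$ a \emph{cover} if its cofibre lies in $\mathcal F_A$. In that case $\mathcal F_{A'}\subset\mathcal F_A$. Covers are thus stable under transfinite composition, and they are stable under base change.

The augmentation $S_j\to\Lambda$ is a cover for $j\ge1$. Indeed, by Lemma \ref{cells}(3), its cofibre is filtered by the modules $S_j\otimes\LSym^w(\Lambda[-j+1])$, $w\geq 1$. By the cosimplicial Dold--Kan correspondence, $\LSym^w(\Lambda[-j+1])$ is a bounded complex of finite free modules in nonnegative degrees.

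\emph{Step 2: a discrete cover.} Let $A\to A'$ be a cover with $A'$ $n$-cellular, and let $e\in H^j(A')$ with $1\le j\le n$. In case (1), we also assume that $A'$ is a derived $A$-algebra, and we perform all constructions in $\DAlg_\Lambda$. In both cases Lemma \ref{EM} extends $e$ to a map $S_j\to A'$. Then $A'\to A'\otimes_{S_j}\Lambda$ is a cover that kills $e$, and its target is $n$-cellular.

Kill all such classes by transfinite induction, and repeat this countably many times. We obtain a cover $A\to B$, where $B$ is coconnective and $n$-cellular and $H^j(B)=0$ for $1\le j\le n$. The map $H^0(B)\to B$ has cofibre in $D^{>n}$, so the identity of $B$ factors through it. Hence $B$ is discrete.

\emph{Step 3: descent.} Put $B^m=B^{\otimes_A(m+1)}$. These algebras are coconnective by Step 1, and $(n-1)$-cellular by Lemma \ref{formal}(2). Let $I$ be the fibre of $A\to B$. The fibre of $A\to\Tot_mB^\bullet$ is $I^{\otimes_A(m+1)}$ \cite[Proposition 2.14]{MNN}. It lies in $D^{\ge m+1}$, since $I[1]\in\mathcal F_A$. Therefore $A\simeq\Tot B^\bullet$.

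Let $C$ be an ordinary $\Lambda$-algebra. For $1\le j\le n$, Lemma \ref{EM} shows that $\Map(S_j,C)=K(C,j)$ is connected. So every map $A\to C$ extends over each pushout in Step 2, and hence to $B$. Thus $\Spec B\to\Spec A$ is objectwise surjective on $\pi_0$, and
\[\Spec A\simeq|\Spec B^\bullet|.\]
In case (1), the same argument gives $\Specd A\simeq|\Specd B^\bullet|$.

Since $n-1\le2p-4$, the induction hypothesis applies to every $B^m$. In case (1), it identifies the two geometric realizations. In case (2), it gives $R\Gamma(\Spec A,\cO)\simeq\Tot B^\bullet\simeq A$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{hopf}]
For a coconnective Hopf algebra $A$, put $A^c=A\otimes_{H^0(A)}\Lambda$ and $TA=\Br A^c$. These are again Hopf algebras. The ring $H^0(A)$ is both a Hopf subalgebra and a Hopf quotient of $H^*(A)$. Hence the comultiplication gives a natural isomorphism $H^*(A)\simeq H^0(A)\otimes\overline H$ of $H^0(A)$-algebras, where $\overline H$ is the quotient of $H^*(A)$ by the augmentation ideal of $H^0(A)$. It follows that $H^*(A^c)=\overline H$. In particular $\overline{A^c}\in D^{\geq 1}$, and $TA$ is coconnective by the bar filtration.

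For a map $f$ of coconnective Hopf algebras, let $c(f)$ be the lowest degree in which its cofibre has cohomology, with $c(f)=\infty$ for an isomorphism. We claim that
\begin{equation}\label{conn}
c(f)\ge1\quad\Longrightarrow\quad c(Tf)=c(f)-1.
\end{equation}
Indeed, $H^0(f)$ is then an isomorphism, so $c(f^c)=c(f)$ by the decomposition above. The bar filtration on the cofibre of $Tf$ begins with $\mathrm{cofib}(f^c)[1]$, and all its graded pieces lie in $D^{\ge c(f)-1}$. So the lowest cohomology group of the first piece injects into that of the whole cofibre. This proves \eqref{conn}.

Consider the conditions (a) $A$ is $n$-cellular, (b) $\Br^nA$ is connective, and (c) $T^nA$ is discrete. Lemma \ref{formal}(1) and (2) give (a)$\Rightarrow$(b). If (b) holds and $n\geq 1$, then
\[\Br^{n-1}(TA)=\Br^nA\otimes_{\Br^nH^0(A)}\Lambda\]
is connective. So (b)$\Rightarrow$(c) by induction on $n$.

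Assume (c), and let $f\colon\widetilde A\to A$ be as in Lemma \ref{formal}(4). Then $\widetilde A$ is coconnective. As $\Lambda$ is a field, $f^{\otimes m}$ has cofibre in $D^{>n}$, so $\widetilde A^{\otimes m}=\widetilde{A^{\otimes m}}$. Thus $f$ is a map of Hopf algebras, with $c(f)\ge n+1$. By (a)$\Rightarrow$(c), the algebra $T^n\widetilde A$ is discrete, so the cofibre of $T^nf$ is connective. But $c(T^nf)=c(f)-n\ge1$ by \eqref{conn}. Hence $c(f)=\infty$, which proves (a).

Finally, let $\cR=\Specd A$ be an affine ring stack, and form $T$ in derived rings. Since $\Spec H^0(A)$ takes values in sets, $\Specd TA=\Omega\cR$. Being a group, $\cR$ is $n$-truncated if and only if $\Omega^{n+1}\cR$ is trivial. By To\"en's theorem, this means that $T^{n+1}A=\Lambda$. By \eqref{conn} applied to $\Lambda\to(T^nA)^c$, this is equivalent to $(T^nA)^c=\Lambda$, which is (c).
\end{proof}

We record a computation for later use. Let $\Lambda$ be a field of characteristic $p$, and let $R$ be $\Lambda[x]$ or $\Lambda[x]/x^p$. In Lemma \ref{cells}(1) we have $N_w=0$ for $1<w<p$, and $N_p$ is the fibre of $C_*(\Sigma_p;\Lambda)\to R_p$. Hence
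\begin{equation}\label{firstclass}
\pi_{2p-2}Q(R)_p\simeq H_{2p-3}(\Sigma_p;\Lambda)\ne0.
\end{equation}

\section{De Rham and prismatic cohomology}\label{secdR}

Let $K=\Lambda$, and let $\dR$ be the cohomology theory $P\mapsto\Omega^*_{P/\Lambda}$. Put $A=\dR(\Lambda[x])$. For $B\in\CAlg_\Lambda$, put $\Ga(B)=\Map(\Lambda[x],B)$ and $\Ga^\sharp(B)=\Map(\Lambda\langle x\rangle,B)$, where $\Lambda\langle x\rangle$ is the divided power algebra. As in \cite{Mon22}, the projections $\Omega^*_P\to P$ induce a map of animated rings $\Ga(B)\to\dR^\vee(B)$.

By Lemma \ref{amp} and Theorem \ref{rigid} over $\mathbb Z$, and by base change, $A$ is a derived ring, in a unique way. On animated rings there is thus a comparison map from $\Ga^{\dR}(B):=\Map_{\DAlg}(A,B)$ to $\dR^\vee(B)$. In characteristic $p$, its source is the derived de Rham stack of $\mathbb A^1$; see \cite[Theorem 7.17]{BL22}, or the proof below.

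Recall that a map $B\to B'$ is \emph{descendable} if $B$ lies in the thick tensor ideal of $B$-modules generated by $B'$. Then $B$ is the totalization of the \v Cech nerve \cite[\S3.3]{Mat16}.

\begin{theorem}\label{dR}
\begin{enumerate}
\item For every ring $\Lambda$ and every $B\in\CAlg_\Lambda$, there is a fibre sequence
\[\Ga^\sharp(B)\to\Ga(B)\to\dR^\vee(B).\]
Every point of $\dR^\vee(B)$ lifts to $\Ga(B')$ for a descendable map $B\to B'$, which is faithfully flat if $B$ is connective. Thus $\dR^\vee$ is the sheaf quotient $\Ga/\Ga^\sharp$ for the descendable topology, and on connective algebras also for the flat topology. In particular, $\dR^\vee_\circ\simeq\Cone(\Ga^\sharp\to\Ga)$ as ring stacks.
\item Let $\Lambda$ be a field of characteristic $p>0$. The map $\Ga^{\dR}(B)\to\dR^\vee(B)$ is an equivalence for all $n$-truncated animated $\Lambda$-algebras $B$ if and only if $n\le2p-4$.
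\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $C$ be the commutative dg $A$-algebra $A\langle t\rangle$, with $d\gamma_j(t)=-\gamma_{j-1}(t)\,dx$. Setting $y=x+t$ identifies $C$ with the tensor product of $\Lambda[y]$ and the divided power de Rham complex of $\Lambda\langle t\rangle$. By the Poincar\'e lemma, the $A$-algebra map $C\to\Lambda[x]$ that kills $dx$ and all $\gamma_j(t)$, $j\geq 1$, is a quasi-isomorphism.

The $A$-module $C$ has an increasing filtration with free graded pieces $A\gamma_j(t)$. Therefore $\Lambda\otimes_A\Lambda[x]=\Lambda\langle t\rangle$, with $x$ mapping to $t$. This gives the fibre sequence.

A point of $\dR^\vee(B)$ is a map $A\to B$, and it lifts to $\Ga(B')$ for $B'=B\otimes_A\Lambda[x]$. The Hodge filtration gives a fibre sequence of $A$-modules $A\to\Lambda[x]\to\Lambda[x]\,dx$, so $B\to B'$ is descendable. If $B$ is connective, the filtration on $C$ shows that $B'$ is free over $B$, with $1$ as part of a basis. The functor $\dR^\vee$ satisfies descent for both kinds of maps, because it is corepresentable.

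On ordinary rings, we conclude that $\dR^\vee_\circ$ is the cone of its kernel $\Spec\Lambda\langle t\rangle\to\Ga$. It remains to check that the $\Ga$-module structure on this kernel is the usual one. Over $\mathbb Z$ it is determined by the map to $\Ga$, which is a rational isomorphism of flat schemes. The general case follows by base change.

(2) Let $n\le2p-4$. By \ref{not}(7), the map $\tau_{\le n}\Sym M\to\tau_{\le n}\LSym M$ is an isomorphism for finite free $M$. Using sifted colimits, the same holds for all connective $M$. By monadicity, $n$-truncated animated $\Lambda$-algebras and $n$-truncated connective $E_\infty$-$\Lambda$-algebras therefore form the same $\infty$-category.

The map $A\to\Lambda[x]$ is a map of derived rings, by Theorem \ref{rigid}(1). On the category above, $\Ga^{\dR}$ and $\dR^\vee$ are flat sheaves, and both are covered by $\Ga$, by the argument in (1). The two \v Cech nerves agree, since they are corepresented by the connective rings $\Lambda[x]^{\otimes_A(m+1)}$. Hence the two sheaves agree.

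Now take $n=2p-3$ and $B=\Lambda\oplus\Lambda[n]$. Let $Q^{\mathrm d}$ be the analogue of $Q$ for derived rings \cite[\S4.4]{Rak20}. The fibres of $\dR^\vee(B)\to\dR^\vee(\Lambda)$ and $\Ga^{\dR}(B)\to\Ga^{\dR}(\Lambda)$ over $0$ have $\pi_0$ dual to $\pi_nQ(A)$ and $\pi_nQ^{\mathrm d}(A)$, respectively. We have
\[\Lambda\otimes_A\Lambda[x]=\Lambda\langle t\rangle=\bigotimes_{i\ge0}\Lambda[t_i]/t_i^p,\qquad x\mapsto t_0.\]
This gives a cofibre sequence $Q(A)\to Q(\Lambda[x])\to\bigoplus_iQ(\Lambda[t_i]/t_i^p)$, whose second map factors through the summand $i=0$. The same holds for $Q^{\mathrm d}$.

The complex $Q^{\mathrm d}(\Lambda[x])$ is discrete, and $Q^{\mathrm d}(\Lambda[t_i]/t_i^p)$ has only $\pi_0$ and $\pi_1$. So $\pi_nQ^{\mathrm d}(A)=0$. On the other hand, $\pi_{n+1}Q(\Lambda[t_1]/t_1^p)$ injects into $\pi_nQ(A)$, and it is nonzero by \eqref{firstclass}. Since the comparison map is an equivalence for $\Lambda$, it is not one for $B$.
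\end{proof}

Let $W$ be the ring scheme of Witt vectors for a fixed prime. The ring stacks of prismatic and Nygaard filtered prismatic cohomology, pulled back to any $p$-nilpotent ring, are cones of flat affine quasi-ideals in $W$ \cite{Dri20,Bha22}. They are already known to be affine \cite{BL22,LM25}. The next result shows that the $E_\infty$-structure on their cohomology suffices to recover them.

\begin{proposition}\label{prism}
Let $\Lambda$ be any ring, and let $M\to W$ be a quasi-ideal with $M$ flat and affine over $\Lambda$. Then $\cR=\Cone(M\to W)$, with any $K$-algebra structure, is recovered from its cohomology.
\end{proposition}

\begin{proof}
Multiplication by Teichm\"uller representatives gives $\mathbb N$-gradings on $\cO(W)$ and $\cO(M)$. Their weight $0$ parts are $\Lambda$, since $[0]=0$. Put $C^\bullet=\cO(W\times M^\bullet)$ and $A=\Tot C^\bullet=R\Gamma(\cR,\cO)$.

Let $F^\bullet$ be a cartesian $\mathbb N$-graded $C^\bullet$-module. The normalized terms of $F^\bullet$ are $F^0\otimes\overline{\cO(M)}{}^{\otimes j}$, which live in weights $\ge j$. So in each weight, $\Tot$ is a finite limit and commutes with colimits. It is conservative, because $\Tot F^\bullet$ agrees with $F^0$ in the lowest weight of $F^0$. Its left adjoint $-\otimes_AC^\bullet$ is therefore an equivalence from $\mathbb N$-graded $A$-modules. Taking $F^\bullet=C^\bullet$, we also see that each $A_w$ is a bounded complex of flat modules in degrees $\ge0$. Thus $A$ has Tor-amplitude in $[0,\infty)$.

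Apply the equivalence to the pushforward of $\cO$ along $W\to\cR$. This gives $C^0\otimes_AC^0\simeq C^1$, and hence $\Lambda\otimes_AC^0\simeq\cO(M)$. By Lemma \ref{cells}(3), for every map from $A$ to an ordinary ring $B$, the algebra $B\otimes_AC^0$ is faithfully flat over $B$. So $W\to\Specd A$ is a flat cover with \v Cech nerve $W\times M^\bullet$, and $\cR=\Specd A$ is affine.

Finally, $\Br A=\cO(M)\otimes_{\cO(W)}\Lambda$ is connective. So $A$ is $1$-cellular by Lemma \ref{cells}(2), and Proposition \ref{general}(1) applies.
\end{proof}

\section{Sharpness}\label{secsharp}

The following three examples prove Theorem \ref{main}(3). Throughout, $K=\Lambda$. In the first two, $\Lambda$ is a field of characteristic $p$.

\begin{example}[Recovery fails for $n=2p-2$]
Let $\cR=\Ga\oplus\Ga[n]$ be the trivial square-zero extension. Its underlying stack is $\Specd(\Lambda[x]\otimes S_n)$, which is affine and $n$-truncated. Consider the fibres over the augmentation of
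\[\Map(S_n,\Lambda[\epsilon]/\epsilon^2)\to\Map(S_n,\Lambda)\]
and of the corresponding map for derived rings. The second fibre is $K(\Lambda,n)$, which is connected. The first has $\pi_0$ dual to $\pi_0Q(S_n)=\pi_{2p-2}Q(\Lambda[x])$, which is nonzero by \eqref{firstclass}. So $\Specd S_n\to\Spec S_n$ is not an isomorphism, and neither is the unit $\cR\to(E_{\cR})^\vee_\circ$.
\end{example}

\begin{example}[Existence fails for $n=2p-3$]
Let $\tau$ be the left adjoint to the inclusion of coconnective algebras in $\CAlg_\Lambda$. It is computed by iterated pushouts along $\Sym(\Lambda[i])\to\Lambda$ for $i\ge1$, so it preserves $n$-cellularity. It commutes with tensor products, because coconnective algebras over a field are closed under them. Hence
\[E(P)=\tau\Sym_P(\Omega^1_P[-n])\]
is a cohomology theory. Put $F=\Sym(\Lambda[-n])$. Then $A=E(\Lambda[x])=\Lambda[x]\otimes\tau F$ is coconnective and $n$-cellular, so $\Br^nA$ is connective. We show that $A$ does not underlie a derived ring. It is then not the cohomology of any stack.

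Let $B$ be the graded algebra obtained from $F\otimes_{\Sym(\tau_{\ge1}F_p)}\Lambda$ by discarding all weights $>p$. Then $B_w=F_w$ for $w<p$, and $B_p=\tau_{\le0}F_p$. So $B$ is coconnective, and $F\to B$ factors through $A$. If $A$ were a derived ring, then $F\to A$ would extend to $S_n$, and so would $F\to B$.

In the cell structure of $S_n$ we have $N_w=0$ for $1<w<p$. So $N_p$ is the fibre of $F_p\to(S_n)_p$, and such an extension forces $N_p\to B$ to be null. But $\pi_0N_p=\pi_{2p-2}Q(\Lambda[x])_p$ is nonzero by \eqref{firstclass}. It injects into $\pi_0F_p=\pi_0B_p$, because $S_n$ is coconnective. This is a contradiction.
\end{example}

\begin{example}[Existence fails in the presence of nilpotent $2$-torsion]
Let $0\ne\epsilon\in\Lambda$ satisfy $2\epsilon=\epsilon^2=0$; for instance, take $2\in\mathbb Z/4$. For a polynomial algebra $P$, let $S$ be the ordinary symmetric algebra of $\Omega^1_P$ over $P$. Let $\mathcal A_P$ be the monoidal category of $S$-modules $M$ with a locally nilpotent $S$-linear Higgs field $\varphi\colon M\to M\otimes_P\Omega^1_P$.

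Composing $\varphi$ with multiplication by $\Omega^1_P\subset S$ gives a natural endomorphism $\delta$ of $M$. It satisfies $\delta_{M\otimes N}=\delta\otimes1+1\otimes\delta$, and it commutes with pullback along maps $P\to P'$. In analogy with \cite[\S1.5]{Ven15}, replace the usual symmetry of $\mathcal A_P$ by
\[\sigma=\mathrm{swap}\circ(1+\epsilon\,\delta\otimes\delta).\]
The hexagon axiom and the identity $\sigma^2=1$ follow from $2\epsilon=\epsilon^2=0$.

Every object of $\mathcal A_P$ is a quotient of an $S$-flat one. Localizing bounded above complexes of $S$-flat objects therefore makes $D^-(\mathcal A_P)$ a $\Lambda$-linear symmetric monoidal $\infty$-category, functorially in $P$. Put $E(P)=R\mathrm{Hom}(\mathbf 1,\mathbf 1)\in\CAlg_\Lambda$. The underlying $E_1$-algebra does not depend on the symmetry, and the Koszul complex gives $H^*E(P)=S\otimes_P\Omega^*_P$. So $E$ satisfies the K\"unneth formula. For $P=\Lambda[x]$ we have $S=\Lambda[x,\omega]$, where $\omega$ is the image of $dx$. The algebra $A=E(\Lambda[x])$ has cohomology $S\oplus S[-1]$, so it has Tor-amplitude in $[0,1]$.

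Suppose that $A$ underlies a derived ring. Step 2 of the proof of Theorem \ref{rigid} gives a cover $A\to B$ with $B$ discrete. Its cofibre is coconnective, so $S\to B$ is injective. The thick subcategory of $D^-(\mathcal A_P)$ generated by $\mathbf 1$ is $\mathrm{Perf}(A)$, and base change gives an exact symmetric monoidal functor $\Phi$ from it to $D(B)$.

Let $V=Sv_0\oplus Sv_1$, with $\varphi(v_0)=0$ and $\varphi(v_1)=v_0\otimes dx$. It is an extension $\mathbf 1\xrightarrow{i}V\xrightarrow{q}\mathbf 1$. Let $a\colon\mathbf 1\to V\otimes V$ be the invariant element $v_1\otimes v_0-v_0\otimes v_1$. Let $\det\colon V\otimes V\to\mathbf 1$ be the alternating form with $\det(v_1\otimes v_0)=1$. Since $\delta v_1=\omega v_0$, evaluation on the four basis vectors gives
\[1-\sigma=a\circ\det-\epsilon\omega^2\,(i\otimes i)\circ(q\otimes q).\]
The map $(a,i\otimes i)\colon\mathbf 1^{\oplus2}\to V\otimes V$ is injective, and its cokernel is an extension of $\mathbf 1$ by $\mathbf 1$. So $\Phi$ takes it to an injection of finite free $B$-modules. Choose $v\in\Phi(V)$ with $q(v)=1$. As $\Phi(\sigma)$ is the ordinary swap, evaluating the identity on $v\otimes v$ gives $\epsilon\omega^2=0$ in $B$. This contradicts the injectivity of $S\to B$. Hence $E$ is not the cohomology of any ring stack.
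\end{example}

\end{document}
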